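\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{hyperref}

\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\ep}{\epsilon}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\tl}{\tilde{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1, #2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}[thm]{Lemma}

\begin{document}
\title[Volume comparison and soliton resolution]{Volume comparison and the statistical soliton resolution theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choose a function on a large, fine lattice uniformly at random among those with approximately prescribed mass and energy for the focusing, mass-subcritical nonlinear Schr\"odinger equation. Chatterjee proved that in the infinite volume continuum limit this function converges, up to translation and phase, to the ground state soliton. His proof uses a large deviation principle and a regularity theory for lattice solitons.

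This paper gives a short proof that needs neither. It consists of three affine changes of variables and a bound on the lattice heat kernel, together with classical properties of the continuum ground state. It covers every dimension and every subcritical power, includes uniform convergence, and gives an explicit box size that suffices.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}

\subsection{Probabilistic motivation}
Fix $d\ge1$ and $1<p<1+4/d$. The mass and the energy of a function $u\in H^1(\rr^d)$ are
\[
M(u):=\int_{\rr^d}|u|^2,\qquad
H(u):=\frac12\int_{\rr^d}|\nabla u|^2-\frac1{p+1}\int_{\rr^d}|u|^{p+1}.
\]
What does a typical function of mass $m$ and energy $E$ look like? The question has a meaning once space is replaced by a finite grid, where Lebesgue measure is available. Chatterjee \cite{chatterjee14} answered it. A typical function is a minimizer of the energy at mass $m$, plus a small and rapidly oscillating remainder that holds the surplus energy.

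The reason is a count of dimensions. Nearly all degrees of freedom on a fine grid have high frequency. Multiplying them by a constant $\lambda>1$ increases volume exponentially in the number of grid points, and it costs energy but almost no mass. So most of the volume belongs to functions that leave as much energy as possible to the high frequencies. Our purpose is to turn this observation directly into a proof, without computing the volume of any set.

\subsection{The nonlinear Schr\"odinger equation}\label{nls}
The functionals $M$ and $H$ are conserved by the focusing nonlinear Schr\"odinger equation (NLS)
\[
\I\partial_tu=-\Delta u-|u|^{p-1}u.
\]
For $m>0$, put
\[
E_{\min}(m):=\inf\{H(u): u\in H^1(\rr^d),\ M(u)=m\}.
\]
Since $p<1+4/d$, this infimum is finite. It is attained at a unique positive radial function $Q$, the ground state soliton of mass $m$, which is written $Q_{\lambda(m)}$ in \cite{chatterjee14}. We use two classical facts about $Q$. Both are also inputs to the original proof.

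\begin{enumerate}
\item[(Q1)] If $u_k\in H^1(\rr^d)$, $M(u_k)=m$ and $H(u_k)\to E_{\min}(m)$, then there are $y_k\in\rr^d$ and $\alpha_k\in\cc$ with $|\alpha_k|=1$ such that
\[
\|u_k-\alpha_kQ(\cdot+y_k)\|_{H^1}\to0.
\]
\item[(Q2)] The function $Q$ is $C^2$ with bounded second derivatives, and $Q$ and $\nabla Q$ decay exponentially.
\end{enumerate}
The first is the compactness theorem of Cazenave and Lions \cite{cl82, lions84} combined with Kwong's uniqueness theorem \cite{kwong89}; see also \cite[Chapter 8]{cazenave03}. For the second, see \cite[Section 8.1]{cazenave03}.

The soliton resolution conjecture predicts that a generic solution of the NLS eventually separates into solitons and radiation. The uniform measure on lattice functions of given mass and energy is invariant for the discrete NLS. This is why Chatterjee's theorem is regarded as a statistical form of the conjecture.

\subsection{Invariant measures for the NLS}
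Gibbs measures for the focusing equation, with an upper cutoff on the mass, go back to Lebowitz, Rose and Speer \cite{lrs88} and Bourgain \cite{bourgain94}. Their infinite volume limits in one dimension were studied by Rider \cite{rider02} and by Tolomeo and Weber \cite{tw23}. The picture of a ground state at large scales, with the remaining energy in small-scale fluctuations, appears in the mean-field theory of Jordan, Turkington and Zirbel \cite{jtz00}. Ellis, Jordan, Otto and Turkington \cite{ejot04} proved a large deviation principle expressing it, for an ensemble on a bounded domain that is canonical in the energy.

On the lattice, phase transitions and local limits for Gibbs measures in $d\ge3$ are treated in \cite{ck12, dkk22, kr25}. Hannani and Olla \cite{ho21} proved concentration at the soliton for a low temperature lattice Gibbs measure, in the cubic case on a circle of fixed length. These works concern other ensembles and other scalings, and we know of no earlier alternative proof of Chatterjee's theorem.

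The proof in \cite{chatterjee14} first solves the problem at a fixed grid size. It finds the rate function for the gradient of a random point on a sphere, proves matching upper and lower bounds for the microcanonical volume, and identifies the limit as a lattice soliton. This requires concentration-compactness and exponential decay on the lattice. It then sends the grid size to zero, using discrete Littlewood--Paley theory, Green's function estimates and fractional integration to control the lattice solitons. None of these steps is needed below. On the other hand, we do not recover the description at fixed grid size, which is a separate theorem of \cite{chatterjee14}.

\section{The main result}\label{main}
Let $V_n:=\{0,\ldots,n-1\}^d$, with the graph structure of the torus $(\zz/n\zz)^d$, and let $h>0$ be the grid size. For $f:V_n\to\cc$, define
\begin{align*}
M(f)&:=h^d\sum_{x}|f(x)|^2,\\
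H(f)&:=\frac{h^{d-2}}2\sum_{x\sim y}|f(x)-f(y)|^2-\frac{h^d}{p+1}\sum_x|f(x)|^{p+1},
\end{align*}
where each edge $x\sim y$ is counted once. Fix $m>0$ and $E>E_{\min}(m)$. For $\ep>0$, let
\[
S=S_{\ep,h,n}:=\{f\in\cc^{V_n}:|M(f)-m|\le\ep,\ |H(f)-E|\le\ep\},
\]
and let $f_{\ep,h,n}$ be distributed according to normalized Lebesgue measure on~$S$.

We write $f^e$ for the extension of $f:V_n\to\cc$ by zero to $\zz^d$. The continuum image of a function $v:\zz^d\to\cc$ is the step function $\tilde v$ on $\rr^d$ that equals $v(x)$ on $hx+[0,h)^d$. The continuum image $\tf$ of $f$ is that of $f^e$. Functions on $\rr^d$ are compared modulo symmetries by
\[
\tl^q(u,v):=\inf_{y\in\rr^d,\ |\alpha|=1}\|u-\alpha v(\cdot+y)\|_q.
\]
The following is the main theorem of \cite{chatterjee14}.

\begin{thm}[Chatterjee]\label{chatterjee}
Let $1<p<1+4/d$, $m>0$ and $E>E_{\min}(m)$. For all $\delta>0$ and $q\in(2,\infty]$,
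\[
\lim_{h\to0}\limsup_{\ep\to0}\limsup_{n\to\infty}\pp\bigl(\tl^q(\tf_{\ep,h,n},Q)>\delta\bigr)=0.
\]
In addition, there is a sequence $(\ep_k,h_k,n_k)$ with $\ep_k\to0$, $h_k\to0$ and $n_kh_k\to\infty$ along which this probability tends to zero for all such $\delta$ and $q$.
\end{thm}

We prove it in a form that treats the three limits together. Put
\[
\rho(u):=\inf_{y\in\rr^d,\ |\alpha|=1}\ \max_{r\in\{2,\infty\}}\|u-\alpha Q(\cdot+y)\|_r.
\]
By H\"older's inequality, $\tl^q(u,Q)\le\rho(u)$ for every $q\in[2,\infty]$.

\begin{thm}\label{joint}
Under the hypotheses of Theorem \ref{chatterjee}, for every $\delta>0$ there are positive constants $h_0$ and $C_0$, depending only on $p,d,m,E$ and $\delta$, with the following property. If
\begin{equation}\label{regime}
0<\ep\le h_0,\qquad 0<h\le h_0,\qquad n\ge\ep^{-1}h^{-d-5},
\end{equation}
then $S$ has positive volume and
\[
\pp\bigl(\rho(\tf_{\ep,h,n})>\delta\bigr)\le C_0\,n^{-1/(d+5)}.
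\]
\end{thm}

No attempt has been made to optimize the exponents.

\section{Main ideas in the proof}\label{ideas}
Let $N:=n^d$, and let $\vol$ denote Lebesgue measure on $\cc^{V_n}\cong\rr^{2N}$. Suppose that we have $r$ affine maps, each with Jacobian at least $J>0$, and that every point of a measurable set $A$ is sent into a measurable set $B$ by at least one of them. Then $A$ is covered by the $r$ preimages of $B$, so
\begin{equation}\label{cover}
\vol(A)\le rJ^{-1}\vol(B).
\end{equation}
We apply \eqref{cover} three times, and then finish deterministically.

\begin{enumerate}
\item Replace $S$ by the sublevel set
\[
D:=\{f\in\cc^{V_n}:M(f)\le m+\ep,\ H(f)\le E+\ep\}.
\]
Adding a constant supplies missing mass, and multiplying by a plane wave supplies missing energy. Both operations preserve volume, so $D$ exceeds $S$ in volume by at most a polynomial factor. From then on we only need upper bounds on mass and energy. See Section \ref{sublevel}.

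\item If $\Delta f$ is much larger than $\|f\|_\infty^p$ at some site, a change at two sites lowers both mass and energy. This leaves room to dilate $f$ inside $D$, so such functions are exponentially rare. This estimate replaces the regularity theory of lattice solitons. See Section~\ref{laplacian}.

\item If the high frequencies of $f$ hold less energy than $E-E_{\min}(m)$, we can dilate them, shrink the few low frequencies, and add an approximate ground state, all within $D$. So these functions are exponentially rare too. This replaces the large deviation analysis. See Section~\ref{radiation}.

\item By step (2), a typical $f$ is bounded. By step (3), its low frequency part is then nearly a minimizer, so $\tf$ is close to $Q$ in $L^2$. A second use of step (2) makes the convergence uniform. See Section \ref{continuum}.
\end{enumerate}

Several ingredients are borrowed. The division into low and high frequencies follows the physical picture of \cite{jtz00, ejot04}. Passing to the continuum by multilinear interpolation and (Q1) is taken from \cite{chatterjee14}, and a version of it also appears in \cite{ho21}. The use of translation invariance to control the boundary of $V_n$ is from \cite{chatterjee14} as well. That an inequality constraint can be easier to handle than an equality is noted, for the spherical model, in \cite{kr25}. The dilation in step (2) is the familiar argument that the volume of a high-dimensional body lies near its boundary.

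\section{Summary of notation}\label{notation}

\subsection{Constants}
The letters $C$ and $c$ denote positive constants that depend only on $p,d,m$ and $E$, and may change from line to line. We always take $h_0\le\min\{1/2,m/2\}$ in \eqref{regime}. Then $n\ge3$, and $m/2\le M\le2m$ on $S$. The surplus energy is
\[
E_*:=E-E_{\min}(m)>0.
\]

\subsection{Norms and operators}
For functions on $V_n$ or on $\zz^d$, let
\[
\ip fg:=h^d\re\sum_xf(x)\overline{g(x)},\qquad
\Delta f(x):=h^{-2}\sum_{y\,:\,y\sim x}(f(y)-f(x)).
\]
Lattice norms carry the weight $h^d$, so that $\|f\|_r=\|\tf\|_r$ for all $r$. In particular, $M(f)=\|f\|_2^2$ and $\|f\|_\infty=\sup_x|f(x)|$. The coordinate vectors are $e_1,\ldots,e_d$. The boundary $\partial V_n$ consists of the points of $V_n$ having a coordinate equal to $0$ or $n-1$.

\subsection{Mass and energy}
On $V_n$, $\zz^d$ and $\rr^d$ alike, we write $H=G-W$, where $G$ is the gradient term and $W(f):=\|f\|_{p+1}^{p+1}/(p+1)$. On the lattice,
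\[
G(f)=-\tfrac12\ip{\Delta f}f\le2dh^{-2}M(f).
\]
The functional $W$ is convex, so
\begin{equation}\label{convex}
W(f+g)\ge W(f)+\ip{|f|^{p-1}f}g.
\end{equation}
This also holds on $\rr^d$, with the real $L^2$ inner product. Since $G$ is quadratic, on the lattice we get
\begin{equation}\label{taylor}
H(f+g)\le H(f)-\ip{\Delta f+|f|^{p-1}f}g+G(g).
\end{equation}
Since $p>1$, we also have
\begin{equation}\label{dilate}
H(\lambda f)\le\lambda^2H(f)\qquad\text{for }\lambda\ge1.
\end{equation}

\subsection{Low frequencies}
The plane waves $e^{2\pi\I k\cdot x/n}$, with $k\in\zz^d\cap(-n/2,n/2]^d$, are an orthogonal basis of eigenfunctions of $-\Delta$ on $V_n$. Their eigenvalues are
\[
4h^{-2}\sum_{j=1}^d\sin^2(\pi k_j/n)\ge\frac{16|k|^2}{n^2h^2}.
\]
Let $\Pi$ be the orthogonal projection onto the span of those with eigenvalue at most $1/h$. It commutes with translations of the torus. Both $M$ and $G$ are additive over the decomposition $f=\Pi f+(f-\Pi f)$, and
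\begin{equation}\label{spectral}
G(\Pi f)\le\frac{M(f)}{2h},\qquad M(f-\Pi f)\le2h\,G(f-\Pi f).
\end{equation}
Each retained frequency has $|k_j|\le n\sqrt h/4$ for all $j$. Under \eqref{regime} we have $n\sqrt h\ge2$, so the complex rank of $\Pi$ satisfies
\begin{equation}\label{rank}
\operatorname{rank}\Pi\le(n\sqrt h/2+1)^d\le h^{d/2}N.
\end{equation}

\section{Comparison with a sublevel set}\label{sublevel}

\begin{thm}\label{compare}
If \eqref{regime} holds and $h_0$ is small enough, then
\[
\vol(D)\le Cn^2\,\vol(S).
\]
\end{thm}

\begin{proof}
We twice use the following observation. Suppose that a real sequence starts at or below $b$, has some term at least $a$, and moves in steps of size at most $b-a$. Then its first term that is at least $a$ lies in $[a,b]$.

Take $f\in D$. We first correct its mass. Let $\chi$ be the positive constant function with $\|\chi\|_2=1$, and choose a sign such that $\ip{|f|^{p-1}f}{\pm\chi}\ge0$. Since $\ip{\Delta f}{\chi}=0$ and $G(\chi)=0$, inequality \eqref{taylor} gives $H(f\pm t\chi)\le H(f)$ for all $t\ge0$. Put
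\[
s:=\sqrt{m+\ep}-\sqrt{m-\ep},\qquad L:=\bigl\lceil2\sqrt{m+\ep}/s\bigr\rceil\le C/\ep.
\]
The norms $\|f\pm js\chi\|_2$, for $j=0,\ldots,L$, start at or below $\sqrt{m+\ep}$, move in steps of size at most $s$, and end at or above $\sqrt{m-\ep}$. So there is an integer $j$ with $|j|\le L$ for which $g:=f+js\chi$ satisfies
\[
|M(g)-m|\le\ep,\qquad H(g)\le E+\ep.
\]

Next we correct the energy. For $k=0,\ldots,n-1$, let
\[
g_k(x):=e^{2\pi\I k(x_1+\cdots+x_d)/n}g(x).
\]
Then $M(g_k)=M(g)$ and $W(g_k)=W(g)$. Expanding the squares in $G(g_k)$ gives
\[
H(g_k)=dh^{-2}M(g)-W(g)-\re\bigl(e^{2\pi\I k/n}Z\bigr),
\]
where
\[
Z:=h^{d-2}\sum_{x\in V_n}\sum_{i=1}^dg(x+e_i)\overline{g(x)},\qquad|Z|\le2dmh^{-2}.
\]
Since $\|g\|_\infty^2\le2mh^{-d}$, we have $W(g)\le\|g\|_\infty^{p-1}M(g)\le Ch^{-d(p-1)/2}$. The average of $H(g_k)$ over $k$ is therefore at least
\[
\tfrac12dmh^{-2}-Ch^{-d(p-1)/2}.
\]
This exceeds $E$ for small $h$, because $d(p-1)/2<2$. On the other hand, $H(g_0)\le E+\ep$, and by \eqref{regime}, for small $h$,
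\[
|H(g_{k+1})-H(g_k)|\le\frac{2\pi|Z|}{n}\le4\pi dm\,h^{d+3}\ep\le2\ep.
\]
Hence $|H(g_k)-E|\le\ep$ for some $k$, and this $g_k$ belongs to $S$.

The maps $f\mapsto g_k$ are affine isometries indexed by the pairs $(j,k)$. There are $(2L+1)n\le Cn^2$ of them, and \eqref{cover} gives the result.
\end{proof}

\section{Upper bound for the Laplacian}\label{laplacian}
Let
\[
B_1:=\{f\in D:\|\Delta f\|_\infty>6\|f\|_\infty^p+8d\}.
\]

\begin{thm}\label{lapthm}
If \eqref{regime} holds, then
\[
\vol(B_1)\le16N^2e^{-ch^{d+4}N}\,\vol(D).
\]
\end{thm}

Let $U:=\{1,-1,\I,-\I\}$. Consider the functions
\begin{equation}\label{twosite}
g=\xi1_{\{y\}}-2\zeta1_{\{x\}},\qquad x,y\in V_n,\quad\xi,\zeta\in U,
\end{equation}
where $x=y$ is allowed. There are at most $16N^2$ of them. Put $t:=h^2/9$ and $\gamma:=h^{d+4}/9$.

\begin{lmm}\label{descent}
For every $f\in B_1$ there is a function $g$ of the form \eqref{twosite} such that
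\[
M(f+tg)\le M(f)-\gamma,\qquad H(f+tg)\le H(f)-\gamma.
\]
\end{lmm}

\begin{proof}
Choose $(x,\zeta)$ and $(y,\xi)$ in $V_n\times U$ to maximize, respectively,
\[
a:=\re\bigl(\bar\zeta f(x)\bigr)\qquad\text{and}\qquad b:=\re\bigl(\bar\xi\Delta f(y)\bigr).
\]
Then $b\ge\frac12\|\Delta f\|_\infty>3\|f\|_\infty^p+4d$. The real and imaginary parts of $f$ are bounded in absolute value by $a$, so $b\le4dh^{-2}a$, and hence $a\ge h^2$. Also, the real function $\re(\bar\zeta f)$ has a maximum at $x$, so $\re(\bar\zeta\Delta f(x))\le0$. With $g$ as in \eqref{twosite}, these facts give
\begin{align*}
\ip fg&\le h^d(a-2a)\le-h^{d+2},\\
\ip{\Delta f+|f|^{p-1}f}g&\ge h^d\bigl(b-3\|f\|_\infty^p\bigr)\ge4dh^d.
\end{align*}
Moreover, $M(g)\le9h^d$ and $G(g)\le18dh^{d-2}$. Expanding $M$ and using \eqref{taylor}, we obtain
\begin{align*}
M(f+tg)-M(f)&\le-2th^{d+2}+9t^2h^d=-\gamma,\\
H(f+tg)-H(f)&\le-4dth^d+18dt^2h^{d-2}=-\tfrac29dh^{d+2}\le-\gamma.\qedhere
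\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{lapthm}]
Let $K:=m+|E|+1$ and $\lambda:=(1+\gamma/K)^{1/2}$, so that $\lambda^2X\le X+\gamma$ for every real $X\le K$. If $f\in B_1$ and $g$ is given by Lemma \ref{descent}, it follows from \eqref{dilate} that $\lambda(f+tg)\in D$. Each map $f\mapsto\lambda(f+tg)$ has Jacobian
\[
\lambda^{2N}=(1+\gamma/K)^N\ge e^{ch^{d+4}N}.
\]
There are at most $16N^2$ such maps, so \eqref{cover} applies.
\end{proof}

\section{The energy of the radiation}\label{radiation}
For $0<\eta<E_*$, let
\[
B_2(\eta):=\{f\in\cc^{V_n}:M(f)\le2m,\ G(f-\Pi f)<E_*-\eta\}.
\]

\begin{thm}\label{radthm}
For each $\eta\in(0,E_*)$ there is a constant $\lambda>1$ such that, if \eqref{regime} holds and $h_0$ is small enough depending on $\eta$, then
\[
\vol(B_2(\eta))\le\lambda^{-N}\,\vol(D).
\]
In particular, $\vol(D)>0$.
\end{thm}

\begin{proof}
The functionals $M$ and $H$ are continuous on $H^1(\rr^d)$. Approximating a multiple of $Q$ with factor slightly below $1$, we find $\psi\in C_c^\infty(\rr^d)$ with $M(\psi)<m$ and $H(\psi)<E_{\min}(m)+\eta$. Fix $\lambda>1$ such that
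\begin{equation}\label{room}
H(\psi)+\lambda^2(E_*-\eta)<E.
\end{equation}
In the rest of this proof, $o(1)$ and $O(1)$ refer to $h\to0$. They may depend on $\eta$, $\psi$ and $\lambda$, but are uniform in $\ep$, $n$ and $f$.

Translate $\psi$ so that its support lies in $[2,R]^d$ for some $R$. For small $h$, condition \eqref{regime} gives $nh>R+2$. The function $\psi_h(x):=\psi(hx)$ on $V_n$ then vanishes on $\partial V_n$ and at its neighbors. By Taylor expansion and Riemann sums,
\begin{gather*}
M(\psi_h)=M(\psi)+o(1),\qquad H(\psi_h)=H(\psi)+o(1),\\
\bigl\|\Delta\psi_h+|\psi_h|^{p-1}\psi_h\bigr\|_2=O(1).
\end{gather*}

Take $f\in B_2(\eta)$ and put
\[
w:=h\,\Pi f+\lambda(f-\Pi f).
\]
By \eqref{spectral},
\[
M(w)\le2mh^2+2\lambda^2hE_*=o(1),\qquad G(w)\le mh+\lambda^2(E_*-\eta).
\]
Hence $M(\psi_h+w)=M(\psi)+o(1)$. By \eqref{taylor} and the Cauchy--Schwarz inequality,
\[
H(\psi_h+w)\le H(\psi)+\lambda^2(E_*-\eta)+o(1).
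\]
In view of \eqref{room}, the affine map $f\mapsto\psi_h+w$ sends $B_2(\eta)$ into $D$ when $h$ is small. By \eqref{rank}, the logarithm of its Jacobian is
\[
2N\log\lambda-2(\operatorname{rank}\Pi)\log(\lambda/h)\ge2N\bigl(\log\lambda-h^{d/2}\log(\lambda/h)\bigr),
\]
which is at least $N\log\lambda$ for small $h$. Now apply \eqref{cover}. The last assertion holds because $B_2(\eta)$ contains a neighborhood of the origin.
\end{proof}

\section{Continuum limit}\label{continuum}
This section is deterministic. Call a function $f\in S$ \emph{$\eta$-good} if
\begin{enumerate}
\item[(a)] $\|\Delta f\|_\infty\le6\|f\|_\infty^p+8d$,
\item[(b)] $G(f-\Pi f)\ge E_*-\eta$, and
\item[(c)] $\sum_{x\in\partial V_n}\bigl(|f(x)|^2+|\Pi f(x)|^2\bigr)\le h^4$.
\end{enumerate}

\begin{thm}\label{good}
For every $\delta>0$ there is $\eta\in(0,E_*)$ such that, whenever $\ep\le\eta$, $h\le\eta$ and $n\ge3$, every $\eta$-good $f\in S$ satisfies $\rho(\tf)\le\delta$.
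\end{thm}

We need two standard lemmas, and include their proofs. The first is a lattice form of a Gagliardo--Nirenberg inequality \cite{nirenberg59}, obtained by the usual semigroup argument.

\begin{lmm}\label{heat}
For all $h>0$ and $z\in\ell^2(\zz^d)$,
\[
\|z\|_\infty\le C\,\|z\|_2^{4/(d+4)}\,\|\Delta z\|_\infty^{d/(d+4)}.
\]
\end{lmm}

\begin{proof}
The operators $e^{t\Delta}$ form the transition semigroup of a continuous time random walk, so they are contractions on $\ell^\infty$. Therefore
\[
\|z-e^{t\Delta}z\|_\infty=\biggl\|\int_0^te^{s\Delta}\Delta z\,ds\biggr\|_\infty\le t\|\Delta z\|_\infty.
\]
On $[-\pi,\pi]^d$, the Fourier symbol of $-\Delta$ is $4h^{-2}\sum_j\sin^2(\theta_j/2)\ge c|\theta|^2/h^2$. Fourier inversion, the Cauchy--Schwarz inequality and Parseval's identity give
\[
\|e^{t\Delta}z\|_\infty\le Ch^{-d/2}\|z\|_2\biggl(\int_{\rr^d}e^{-2ct|\theta|^2/h^2}\,d\theta\biggr)^{1/2}\le Ct^{-d/4}\|z\|_2.
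\]
Add the two bounds and optimize over $t>0$.
\end{proof}

\begin{lmm}\label{interp}
For every finitely supported $v:\zz^d\to\cc$, there is $u\in H^1(\rr^d)$ with
\[
G(u)\le G(v),\qquad\|u-\tilde v\|_2\le h\sqrt{2d\,G(v)}.
\]
\end{lmm}

\begin{proof}
Let $\nabla_iv(x):=(v(x+e_i)-v(x))/h$, so that $2G(v)=\sum_i\|\nabla_iv\|_2^2$. Define
\[
u(y):=\int_{[0,1]^d}\tilde v(y+hs)\,ds.
\]
Then $\partial_iu(y)$ is the average of $\widetilde{\nabla_iv}(y+hs)$ over the face $s_i=0$ of the unit cube. By Minkowski's inequality, $\|\partial_iu\|_2\le\|\nabla_iv\|_2$, which proves the first bound. For $0\le\sigma\le1$,
\[
\|\tilde v(\cdot+h\sigma e_i)-\tilde v\|_2^2=\sigma h^2\|\nabla_iv\|_2^2.
\]
Shifting one coordinate at a time, we get
\[
\|\tilde v(\cdot+hs)-\tilde v\|_2\le h\sum_i\|\nabla_iv\|_2\le h\sqrt{2d\,G(v)}
\]
for all $s\in[0,1]^d$. Averaging over $s$ proves the second bound.
\end{proof}

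\begin{proof}[Proof of Theorem \ref{good}]
Consider any sequence of parameters with $\eta,\ep,h\to0$ and $n\ge3$, and for each term an $\eta$-good function $f$. It suffices to show that $\rho(\tf)\to0$. We omit the index of the sequence, and write $v:=\Pi f$.

\vskip.1in
{\bf Step 1: Uniform bounds.} Extension by zero changes only the edges that cross the boundary of $V_n$. By (c), $|f|\le h^2$ on $\partial V_n$, and
\begin{equation}\label{seam}
\|\Delta f^e\|_\infty\le\|\Delta f\|_\infty+2d,\qquad G(v^e)\le G(v)+dh^{d+2}.
\end{equation}
Apply Lemma \ref{heat} to $f^e$ and use (a). This gives
\[
\|f\|_\infty\le C\bigl(1+\|f\|_\infty^p\bigr)^{d/(d+4)}.
\]
The condition $p<1+4/d$ says exactly that $pd/(d+4)<1$. Hence
\begin{equation}\label{bounds}
\|f\|_\infty\le C,\qquad\|\Delta f^e\|_\infty\le C.
\end{equation}
It follows that $W(f)\le C$, and so $G(f)=H(f)+W(f)\le C$.

\vskip.1in
{\bf Step 2: Convergence in $L^2$.} By \eqref{spectral}, $\|f-v\|_2^2\le2hG(f)=o(1)$. By (b) and the bound $H(f)\le E+\ep$,
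\begin{equation}\label{lowenergy}
G(v)=H(f)+W(f)-G(f-v)\le E_{\min}(m)+W(f)+\ep+\eta.
\end{equation}
Apply Lemma \ref{interp} to $v^e$. The resulting function is within $o(1)$ of $\tf$ in $L^2$, so its mass tends to $m$. Multiply it by a constant $1+o(1)$ to make its mass exactly $m$, and call the result $u$. Using \eqref{seam} and $G(v)\le G(f)\le C$, we have
\[
M(u)=m,\qquad\|u-\tf\|_2=o(1),\qquad G(u)\le G(v)+o(1).
\]
By \eqref{convex} on $\rr^d$ and \eqref{bounds},
\[
W(u)\ge W(\tf)-\|f\|_\infty^{p-1}\|f\|_2\|u-\tf\|_2=W(f)-o(1).
\]
Together with \eqref{lowenergy}, these estimates give $H(u)\le E_{\min}(m)+o(1)$. So the functions $u$ form a minimizing sequence. By (Q1), there are functions $Q_*=\alpha Q(\cdot+y)$ with $|\alpha|=1$, depending on the term of the sequence, such that
\begin{equation}\label{ltwo}
\|\tf-Q_*\|_2\to0.
\end{equation}

\vskip.1in
{\bf Step 3: Convergence in $L^\infty$.} Let $\varphi(x):=Q_*(hx)$ for $x\in\zz^d$. By (Q2), uniformly in $\alpha$ and $y$,
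\[
\|\tilde\varphi-Q_*\|_2+\|\tilde\varphi-Q_*\|_\infty\le Ch,\qquad\|\Delta\varphi\|_\infty\le C.
\]
By \eqref{bounds} and \eqref{ltwo}, the difference $z:=f^e-\varphi$ satisfies $\|\Delta z\|_\infty\le C$ and $\|z\|_2\to0$. Lemma \ref{heat} gives $\|z\|_\infty\to0$, and therefore $\|\tf-Q_*\|_\infty\to0$. With \eqref{ltwo}, this shows that $\rho(\tf)\to0$.
\end{proof}

\section{Proofs of Theorems \ref{chatterjee} and \ref{joint}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{joint}]
Given $\delta$, take $\eta$ from Theorem \ref{good}. Choose $h_0\le\eta$ small enough for Theorems \ref{compare} and \ref{radthm}, and assume \eqref{regime}. These two theorems show that $\vol(S)>0$. Write $f=f_{\ep,h,n}$. It remains to bound the probability that $f$ is not $\eta$-good.

If (a) or (b) fails, then $f\in B_1\cup B_2(\eta)$. By Theorems \ref{compare}, \ref{lapthm} and \ref{radthm}, this has probability at most
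\begin{equation}\label{ab}
\frac{\vol(B_1)+\vol(B_2(\eta))}{\vol(S)}\le Cn^2\bigl(16N^2e^{-ch^{d+4}N}+\lambda^{-N}\bigr),
\end{equation}
where $\lambda>1$ is the constant of Theorem \ref{radthm}.

The laws of $f$ and $\Pi f$ are invariant under translations of the torus, and both functions have mass at most $2m$. So $\ee|f(x)|^2$ and $\ee|\Pi f(x)|^2$ are at most $2m/(nh)^d$ at every site $x$. Since $|\partial V_n|\le2dn^{d-1}$, Markov's inequality shows that (c) fails with probability at most
\begin{equation}\label{c}
\frac{8dm}{nh^{d+4}}.
\end{equation}
Finally, \eqref{regime} gives $h\ge n^{-1/(d+5)}$, and hence
\[
N\ge Nh^{d+4}\ge nh^{d+4}\ge n^{1/(d+5)}.
\]
Thus the sum of the bounds \eqref{ab} and \eqref{c} is at most $C_0\,n^{-1/(d+5)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chatterjee}]
Recall that $\tl^q(u,Q)\le\rho(u)$ for all $q\in[2,\infty]$. For fixed $\delta$ and fixed $\ep,h\le h_0$, Theorem \ref{joint} shows that the limit in $n$ is already zero. This proves the first assertion. For the second, take $\ep_k=h_k=1/k$ and $n_k=k^{d+6}$. Then $n_kh_k\to\infty$, and for each $\delta>0$ condition \eqref{regime} holds for all large $k$, so Theorem \ref{joint} applies again.
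\end{proof}

\begin{thebibliography}{99}

\bibitem{bourgain94} J. Bourgain, Periodic nonlinear Schr\"odinger equation and invariant measures. \emph{Comm. Math. Phys.} {\bf 166} (1994), 1--26.

\bibitem{cazenave03} T. Cazenave, \emph{Semilinear Schr\"odinger equations.} Courant Lecture Notes in Mathematics 10, American Mathematical Society, 2003.

\bibitem{cl82} T. Cazenave and P.-L. Lions, Orbital stability of standing waves for some nonlinear Schr\"odinger equations. \emph{Comm. Math. Phys.} {\bf 85} (1982), 549--561.

\bibitem{chatterjee14} S. Chatterjee, Invariant measures and the soliton resolution conjecture. \emph{Comm. Pure Appl. Math.} {\bf 67} (2014), 1737--1842. arXiv:1203.4027.

\bibitem{ck12} S. Chatterjee and K. Kirkpatrick, Probabilistic methods for discrete nonlinear Schr\"odinger equations. \emph{Comm. Pure Appl. Math.} {\bf 65} (2012), 727--757.

\bibitem{dkk22} P. S. Dey, K. Kirkpatrick and K. Krishnan, Phase transition for discrete nonlinear Schr\"odinger equation in three and higher dimensions. arXiv:2212.00276.

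\bibitem{ejot04} R. S. Ellis, R. Jordan, P. Otto and B. Turkington, A statistical approach to the asymptotic behavior of a class of generalized nonlinear Schr\"odinger equations. \emph{Comm. Math. Phys.} {\bf 244} (2004), 187--208.

\bibitem{ho21} A. Hannani and S. Olla, A stochastic thermalization of the discrete nonlinear Schr\"odinger equation. arXiv:2109.01389.

\bibitem{jtz00} R. Jordan, B. Turkington and C. L. Zirbel, A mean-field statistical theory for the nonlinear Schr\"odinger equation. \emph{Physica D} {\bf 137} (2000), 353--378.

\bibitem{kr25} K. Krishnan and G. Ray, Local limit of the focusing discrete NLS. arXiv:2509.25759.

\bibitem{kwong89} M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\rr^n$. \emph{Arch. Rational Mech. Anal.} {\bf 105} (1989), 243--266.

\bibitem{lrs88} J. L. Lebowitz, H. A. Rose and E. R. Speer, Statistical mechanics of the nonlinear Schr\"odinger equation. \emph{J. Statist. Phys.} {\bf 50} (1988), 657--687.

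\bibitem{lions84} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 2. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 1} (1984), 223--283.

\bibitem{nirenberg59} L. Nirenberg, On elliptic partial differential equations. \emph{Ann. Scuola Norm. Sup. Pisa} (3) {\bf 13} (1959), 115--162.

\bibitem{rider02} B. Rider, On the $\infty$-volume limit of the focusing cubic Schr\"odinger equation. \emph{Comm. Pure Appl. Math.} {\bf 55} (2002), 1231--1248.

\bibitem{tw23} L. Tolomeo and H. Weber, Phase transition for invariant measures of the focusing Schr\"odinger equation. arXiv:2306.07697.

\end{thebibliography}

\end{document}
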